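\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\rs}{R_{Z_\Sigma}}
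\newcommand{\tx}{\tilde{x}}

\begin{document}

\title{The Optimal Rate Region of Hierarchical Secure Aggregation with Arbitrary User Association}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In hierarchical secure aggregation (HSA), $K$ users reach a server through $M$ relays. The server must learn the sum of the inputs and nothing else, and no relay may learn anything about the inputs. Zhang et al.\ found the optimal communication and key rates when $M=K$ and each user is associated with $B\le K-1$ cyclically consecutive relays. They left open the case $B=K$ and general association patterns. In this paper, we determine the optimal rate region for \emph{every} association pattern, with a separate rate for each link, each relay and each individual key. The region is an explicit polyhedron, it is the same over all finite fields, and linear schemes achieve it. For the cyclic network with $B=K$, the minimum individual key rate is $1/(K-1)$, which proves and strengthens a conjecture of Zhang et al. When relays collude with each other or with the server in an arbitrary pattern, the same description is exact at the minimum upload rate, and we show that it can fail above that rate. Finally, consider any network with $K\ge M$ in which all users have $B$ relays, all relays have equally many users, and any $T<M$ relays may collude. We show that the optimal user upload, relay upload, individual key and source key rates are $1$, $1/\min\{B,M-T\}$, $\max\{\min\{1,T/B\},TK/(M(K-1))\}$ and $\max\{TK/M,M/B-1\}$, and that one scheme attains all four.
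\end{abstract}

\section{Introduction}

\subsection{Secure Aggregation in Federated Learning}
In federated learning, a server trains a model by repeatedly adding up updates that users compute on their own data~\cite{mcmahan}. A single update can reveal much about the data behind it~\cite{geiping}. Secure aggregation protocols therefore mask the updates so that only their sum can be recovered~\cite{bonawitz}.

\subsection{Information-Theoretic Secure Aggregation}
The information-theoretic formulation of Zhao and Sun~\cite{zhaosun1,zhaosun2} models the updates as independent uniform inputs over a finite field and requires zero leakage. The masks come from correlated keys, which a trusted party hands out in advance. A scheme thus has three costs: the lengths of the messages, the length of each user's \emph{individual key}, and the length of the \emph{source key} from which all individual keys are derived.

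\subsection{Secure Aggregation in Hierarchical Networks}
Hierarchical secure aggregation (HSA)~\cite{tree} puts a layer of untrusted relays between the users and the server. Its performance is measured by the upload rate $R_X$ of a user, the average upload rate $R_Y$ of a relay, the individual key rate $R_Z$ and the source key rate $\rs$. In~\cite{tree}, every user has one relay. Zhang, Li, Wan, Sun, Ji and Caire~\cite{cyclic} showed that multiple association reduces the costs. With $K$ users and $K$ relays, and each user associated with $B\le K-1$ cyclically consecutive relays, their main theorem gives the region
\begin{equation}\label{eq:old}
R_X\ge1,\qquad R_Y\ge 1/B,\qquad R_Z\ge 1/B,\qquad \rs\ge\max\{1,K/B-1\}.
\end{equation}
For $B=K$, they placed the minimum of $R_Z$ between $1/K$ and $1/(K-1)$. They proved that $(1,\frac1{K-1},\frac1K,1)$ is not achievable for $K=2$ and conjectured the same for all $K\ge3$. They also proposed general association patterns and collusion as open problems.

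Two difficulties arise outside the cyclic setting. First, the region need not be a box, so bounding each rate separately does not suffice. Second, when the individual keys are short, the masks of different users may have to be aligned in a common subspace in order to cancel. The room for such alignment depends on how the users' relay sets overlap. We show that it is measured exactly by a minimum over partitions of the users.

\subsection{Summary of Contributions}
\begin{itemize}
\item We characterize the optimal rate region of HSA for any numbers of users and relays and any association pattern, with all link, relay and key rates treated separately (Theorem~\ref{thm:main}). The converse applies to all schemes, linear or not.
\item We extend the characterization to arbitrary collusion among the relays and the server at the minimum upload rate (Theorem~\ref{thm:coll}). An example shows that this restriction cannot be dropped (Proposition~\ref{prop:counter}).
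\item We give the entire region in closed form for all homogeneous networks with at least as many users as relays and any number of colluding relays (Theorem~\ref{thm:hom}). This contains \eqref{eq:old}, settles the case $B=K$, and proves the conjecture of~\cite{cyclic}.
\item For fully associated networks with fewer users than relays, we find the exact trade-off between the individual key rate and the upload and source key rates (Theorem~\ref{thm:full}).
\end{itemize}

\subsection{Related Work}
Apart from~\cite{cyclic}, the closest work is that of Xu, Han, Wan and Ge~\cite{xu}, who study homogeneous networks with $B<M$ under relay and user collusion. They construct communication-optimal schemes, give lower bounds on the key rates, and obtain tight key rates for cyclic networks with particular parameters. Their server is trusted. We impose server security and do not treat colluding users. We claim no novelty for the elementary lower bounds $\min\{1,T/B\}$ and $TK/M$ in Theorem~\ref{thm:hom}, which are of the kind derived in~\cite{cyclic,xu}.

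With one relay per user, HSA has been studied under heterogeneous security constraints~\cite{hetero}, dropouts~\cite{dropout}, groupwise keys~\cite{groupwise} and arbitrary data assignment~\cite{assignment}. Egger et al.~\cite{egger} and Lu et al.~\cite{lu} allow multiple association and study communication costs in models with communication among the intermediate nodes. Hu and Ulukus~\cite{hu} study unequal individual key rates in a network without relays.

Our scheme has the same linear form as that of~\cite{cyclic}, and its security follows from the same entropy count. The coefficients are found differently. We use the theorem of Rado and Perfect on independent transversals~\cite{rado,perfect} and the geometric Dilworth truncation of Lov\'asz~\cite{lovasz}, which Raz and Wigderson~\cite{raz} extended to higher codimension. Tanigawa~\cite{tanigawa} combined these two tools in rigidity theory. The partition inequalities in our converse are similar in spirit to those for secret key agreement~\cite{csiszar}.

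\emph{Paper Organization.} Section~\ref{sec:problem} defines the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:example} works through a small network. Sections~\ref{sec:scheme} and~\ref{sec:converse} prove achievability and the converse. Section~\ref{sec:hom} derives the closed forms, Section~\ref{sec:discussion} discusses collusion above the minimum upload rate, and Section~\ref{sec:conclusion} concludes.

\emph{Notation Convention.} We write $[n]=\{1,\dots,n\}$ and $A_\Sc=(A_k)_{k\in\Sc}$. The complement $\Sc^c$ is taken in $[K]$ for a set of users and in $[M]$ for a set of relays. For arrays of numbers, $x(\Sc,\Fc)=\sum_{k\in\Sc}\sum_{i\in\Fc}x_{k,i}$ and $y(\Fc)=\sum_{i\in\Fc}y_i$. Braces around singletons are often omitted. Sans-serif letters denote vector spaces. Entropy is in $q$-ary units unless stated otherwise.

\section{Problem Description}\label{sec:problem}
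We use the model of~\cite{cyclic} with an arbitrary association. User $k\in[K]$ is associated with a set $\Bc_k\subseteq[M]$ of relays, and $\Uc_i=\{k:i\in\Bc_k\}$ is the set of users of Relay $i$. The inputs $W=(W_1,\dots,W_K)$ are independent and uniform on $\FF_q^L$, and $W_\Sigma=\sum_kW_k$. The individual keys $Z=(Z_1,\dots,Z_K)$ are functions of a source key $Z_\Sigma$ and are independent of $W$.

User $k$ sends to each Relay $i\in\Bc_k$ a message $X_{k,i}$ that is a function of $(W_k,Z_k)$. For $i\notin\Bc_k$, the message $X_{k,i}$ is empty. We write $X_k=X_{k,[M]}$ and $X=X_{[K]}$. Relay $i$ observes $Q_i=(X_{k,i})_{k\in[K]}$ and sends a function $Y_i$ of $Q_i$ to the server. The server must recover the sum from $Y=Y_{[M]}$, i.e., $H(W_\Sigma|Y)=0$.

\emph{Security model.} Let $\Ff$ and $\Gf$ be families of relay sets with $\emptyset\in\Gf\subseteq\Ff$. The sets in $\Ff$ may pool their observations, and the sets in $\Gf$ may also join the server. We require
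\begin{align}
&\text{[Relay security]}&I(Q_\Fc;W)&=0,&&\Fc\in\Ff,\label{eq:rsec}\\
&\text{[Server security]}&I(Q_\Gc,Y;W\,|\,W_\Sigma)&=0,&&\Gc\in\Gf.\label{eq:ssec}
\end{align}
The model of~\cite{cyclic}, which we call HSA \emph{without collusion}, has $\Ff=\{\Fc:|\Fc|\le1\}$ and $\Gf=\{\emptyset\}$. The model with \emph{$T$ colluding relays} has $\Ff=\{\emptyset\}\cup\{\Fc:|\Fc|=T\}$ and $\Gf=\{\emptyset\}$. It also protects against fewer than $T$ relays, and for $T=1$ it is the model without collusion.

\emph{Performance metrics.} A rate vector is a nonnegative vector
\[
\mathbf R=\big((R_{X,k,i})_{k,i},\,(R_{Y,i})_i,\,(R_{Z,k})_k,\,\rs\big),\qquad R_{X,k,i}=0\ \text{ for } i\notin\Bc_k.
\]
It is achievable if, for some $L$, there is a scheme in which $X_{k,i}$, $Y_i$, $Z_k$ and $Z_\Sigma$ have at most $LR_{X,k,i}$, $LR_{Y,i}$, $LR_{Z,k}$ and $L\rs$ symbols of $\FF_q$. Let $\Cc^*$ be the closure of the set of achievable vectors. The four-dimensional region $\Rc^*$ studied in~\cite{cyclic} consists of the tuples $(R_X,R_Y,R_Z,\rs)$ for which some $\mathbf R\in\Cc^*$ with source key rate $\rs$ satisfies
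\begin{equation}\label{eq:four}
R_X\ge\max_k\sum_iR_{X,k,i},\qquad R_Y\ge\frac1M\sum_iR_{Y,i},\qquad R_Z\ge\max_kR_{Z,k}.
\end{equation}

\section{Main Result}\label{sec:main}
The region is described with auxiliary numbers $x_{k,i}\ge0$, $y_i\ge0$ and $b\in[0,1]$. In the scheme, $x_{k,i}$ and $y_i$ are the loads actually used, and $1-b$ is the fraction of the input coordinates on which masks of different users cancel against each other. For $\Sc\subseteq[K]$ and $\Fc\subseteq[M]$, define
\begin{align}
r_\Fc(\Sc)&=\sum_{i\notin\Fc}\min\{y_i,\,x(\Sc,i)\},\label{eq:r}\\
\Phi_\Fc&=\min_{\Sc_0,\dots,\Sc_m}\bigg\{\sum_{k\in\Sc_0}\big(R_{Z,k}-x(k,\Fc)\big)+\sum_{t=1}^m\big(r_\Fc(\Sc_t)-b\big)\bigg\}.\label{eq:Phi}
\end{align}
The minimum is over all $m\ge0$ and all partitions of $[K]$ into a possibly empty set $\Sc_0$ and nonempty \emph{blocks} $\Sc_1,\dots,\Sc_m$. Since $r_\Fc$ is subadditive, merging blocks shows that
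\begin{equation}\label{eq:merge}
\text{if $b=0$, the minimum in \eqref{eq:Phi} is attained with $m\le1$.}
\end{equation}
Let $\Pc$ be the set of rate vectors for which there exist $x,y,b$ such that, for all $k\in[K]$, $i\in[M]$, $\Fc\in\Ff$ and $\Gc\in\Gf$,
\begin{gather}
x_{k,i}\le R_{X,k,i},\qquad x_{k,i}\le y_i\le R_{Y,i},\qquad x(k,[M])\ge1,\tag{P1}\label{P1}\\
x(k,\Fc)\le R_{Z,k},\qquad x(k,\Fc^c)\ge b,\tag{P2}\label{P2}\\
x([K],\Fc)\le\rs,\qquad \Phi_\Fc\ge1-b,\tag{P3}\label{P3}\\
x([K],\Gc)+y(\Gc^c)-1\le\rs,\qquad \Phi_\Gc\ge y(\Gc^c)-b.\tag{P4}\label{P4}
\end{gather}
Each $\Phi_\Fc$ is a minimum of finitely many linear forms with integer coefficients. Hence \eqref{P1}--\eqref{P4} define a rational polyhedron in $(\mathbf R,x,y,b)$, and its projection $\Pc$ is a rational polyhedron too.

\begin{theorem}\label{thm:main}
For HSA without collusion, with any $K$, $M$, $q$ and any association pattern, the optimal rate region is
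\[
\Cc^*=\Pc.
\]
\end{theorem}

In Theorem~\ref{thm:main}, \eqref{P2} and \eqref{P3} are imposed for single relays, and \eqref{P4} reads $y([M])-1\le\rs$ and $\Phi_\emptyset\ge y([M])-b$.

\begin{theorem}\label{thm:coll}
For any association pattern and any $\Ff$ and $\Gf$, we have $\Pc\subseteq\Cc^*$. A rate vector with minimum upload, i.e., with $\sum_iR_{X,k,i}=1$ for all $k$, lies in $\Cc^*$ if and only if it lies in $\Pc$.
\end{theorem}

A network is \emph{homogeneous} if every user has $B\ge1$ relays and every relay has $V=KB/M$ users.

\begin{theorem}\label{thm:hom}
For every homogeneous network with $K\ge M$ and $T$ colluding relays, $1\le T\le M-1$,
\begin{equation}\label{eq:hom}
\Rc^*=\left\{(R_X,R_Y,R_Z,\rs)\ \middle|\
\begin{aligned}
R_X&\ge1,\\
R_Y&\ge\max\big\{\tfrac1B,\tfrac1{M-T}\big\},\\
R_Z&\ge\max\big\{\min\{1,\tfrac TB\},\tfrac{TK}{M(K-1)}\big\},\\
\rs&\ge\max\big\{\tfrac{TK}M,\tfrac MB-1\big\}
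\end{aligned}\right\}.
\end{equation}
\end{theorem}

Setting $M=K$ and $T=1$ completes the theorem of~\cite{cyclic} and proves its conjecture.

\begin{corollary}
For cyclic association without collusion, $K\ge2$ and every $1\le B\le K$, the region $\Rc^*$ is given by
\[
R_X\ge1,\qquad R_Y,\,R_Z\ge\frac1{\min\{B,K-1\}},\qquad \rs\ge\max\Big\{1,\frac KB-1\Big\}.
\]
\end{corollary}

\begin{theorem}\label{thm:full}
Let $2\le K<M$, let every user be associated with all relays, and assume no collusion. A tuple lies in $\Rc^*$ if and only if, for some $e\in[0,\frac1{M-1}]$,
\begin{equation}\label{eq:full}
R_X\ge1+e,\quad R_Y\ge\frac1{M-1},\quad R_Z\ge\frac{K-(M-K)e}{M(K-1)},\quad \rs\ge\frac{K(1+e)}M.
\end{equation}
\end{theorem}

These results have the following consequences.
\begin{enumerate}
\item \emph{Role of the cyclic structure:} The region \eqref{eq:old} depends only on the degrees. It holds for every homogeneous network with $M=K$ and $B\le K-1$, even a disconnected one.
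\item \emph{Cost of collusion:} In Theorem~\ref{thm:hom}, collusion of up to $M-B$ relays costs no extra communication. For $B<M$, each colluding relay costs $1/B$ in individual key rate until that rate reaches $1$.
\item \emph{Trade-offs:} In general the four rates cannot be minimized together. In Theorem~\ref{thm:full}, shorter individual keys require more upload and a longer source key. In Example~\ref{ex:path} below, they require more relay traffic.
\end{enumerate}

\section{Examples}\label{sec:example}
\begin{example}\label{ex:path}
Let $K=2$, $M=3$, $\Bc_1=\{1,2\}$ and $\Bc_2=\{2,3\}$, without collusion. We give two schemes. In both, $Z_1=Z_2=Z_\Sigma=(N_1,N_2)$ is uniform on $\FF_q^2$. The first has $L=2$ and
\[
X_{1,1}=W_1^{(1)}+N_1,\quad X_{1,2}=W_1^{(1)}+W_1^{(2)}+N_1+N_2,\quad X_{2,2}=W_2^{(2)}-N_2,\quad X_{2,3}=W_2^{(1)}-N_1.
\]
The second has $L=3$ and
\begin{align*}
X_{1,1}&=\big(W_1^{(1)}+N_1,\ W_1^{(2)}+N_2\big),&X_{1,2}&=W_1^{(3)}+W_1^{(1)}+N_1,\\
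X_{2,3}&=\big(W_2^{(1)}-N_1,\ W_2^{(2)}-N_2\big),&X_{2,2}&=W_2^{(3)}+W_2^{(2)}-N_2.
\end{align*}
Each relay forwards the sum of what it receives. The rate tuples are $(1,\frac12,1,1)$ and $(1,\frac59,\frac23,\frac23)$.

\textbf{Input sum recovery.} The sum is $(Y_1+Y_3,\,Y_2-Y_1)$ in the first scheme and $(Y_1+Y_3,\,Y_2-Y_1^{(1)}-Y_3^{(2)})$ in the second.

\textbf{Proof of security.} The symbols that reach any one relay carry linearly independent masks, which gives relay security. For the server, $I(Y;W|W_\Sigma)=H(Y)-L-H(Y|W)$. This is at most $3-2-1=0$ in the first scheme and $5-3-2=0$ in the second.

\textbf{Converse.} Take $x,y,b$ from Theorem~\ref{thm:main}, and put $u=(x_{1,1}+x_{2,3})/2$ and $v=(x_{1,2}+x_{2,2})/2$. By \eqref{P1} and \eqref{P2}, we have $u+v\ge1$, $3R_Y\ge2u+v$ and $R_Z\ge u$. Now apply $\Phi_{\{2\}}\ge1-b$ with $m=1$. The choice $\Sc_0=\emptyset$ gives $2u\ge1$. Averaging the choices $\Sc_0=\{1\}$ and $\Sc_0=\{2\}$ gives $R_Z\ge1+v-u$. Therefore
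\[
R_Y\ge\tfrac12,\qquad R_Z\ge\tfrac23,\qquad 6R_Y+R_Z\ge4.
\]
The two schemes attain the two corners of this set, so it is the exact trade-off between $R_Y$ and $R_Z$.\hfill$\lozenge$
\end{example}

\begin{remark}[Design idea]
In the second scheme, the users encode $W_1+(N_1,N_2,0)$ and $W_2-(N_1,N_2,0)$. Both masks lie in one plane, so two key symbols suffice. The third coordinate carries no mask of its own, which corresponds to $b=1/3$. It is protected by being mixed with masked coordinates and added at the shared relay. The general scheme first fixes the unmasked coordinates and then chooses everything else in general position.
\end{remark}

\section{General Scheme}\label{sec:scheme}
We prove $\Pc\subseteq\Cc^*$ for arbitrary $\Ff$ and $\Gf$. Rational points are dense in a rational polyhedron, so it suffices to treat a rational solution of \eqref{P1}--\eqref{P4}. Let $n$ be a common denominator. In this section, $x_{k,i}$, $y_i$, $b$, $r_\Fc$ and $\Phi_\Fc$ stand for $n$ times their original values, and we put $z_k=nR_{Z,k}$ and $s=n\rs$. All these numbers are integers, and the constant $1$ in \eqref{P1}--\eqref{P4} becomes $n$.

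\subsection{Algebraic Tools}
We work first over the algebraic closure $\KK$ of $\FF_q$. A property of the points of a finite-dimensional vector space over $\KK$ is \emph{generic} if it holds outside the zero set of some nonzero polynomial. Since $\KK$ is infinite, finitely many generic properties can be satisfied at once. If a matrix depends linearly on the point and has rank at least $d$ somewhere, then it has rank at least $d$ generically, because some $d\times d$ minor is a nonzero polynomial.

The first tool is the Rado--Perfect theorem, applied to $d_k$ copies of a basis of each $\sC_k$.

\begin{lemma}[\cite{rado,perfect}]\label{lem:rado}
Let $\sC_1,\dots,\sC_K$ be subspaces of a finite-dimensional vector space, and let $d_1,\dots,d_K\ge0$ be integers. One can choose $d_k$ vectors from each $\sC_k$, repetitions allowed, whose joint span has dimension
\[
\min_{\Ac\subseteq[K]}\Big\{\sum_{k\notin\Ac}d_k+\dim\sum_{k\in\Ac}\sC_k\Big\}.
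\]
\end{lemma}

The second tool is due to Lov\'asz~\cite{lovasz} and Raz and Wigderson~\cite{raz}. The genericity argument in~\cite{raz} assumes zero or large characteristic, so the Appendix gives a proof for every characteristic.

\begin{lemma}\label{lem:dil}
Let $\sX_1,\dots,\sX_K$ be subspaces of a finite-dimensional space $\sY$ over $\KK$, each of dimension at least $b$. A generic linear map $\beta:\sY\to\KK^b$ is onto on each $\sX_k$ and has the following property. Every nonempty $\Ac\subseteq[K]$ has a partition into nonempty sets $\Sc_1,\dots,\Sc_m$ with
\begin{equation}\label{eq:dil}
\dim\sum_{k\in\Ac}(\sX_k\cap\ker\beta)=\sum_{t=1}^m\Big(\dim\sum_{k\in\Sc_t}\sX_k-b\Big).
\end{equation}
\end{lemma}

\subsection{Message and Key Design}

\subsubsection{Message spaces}
Let $\sY=\bigoplus_i\KK^{y_i}$, and let $\pi_\Fc$ be the projection onto the summands with $i\in\Fc$. For each $i$, take $x([K],i)$ Vandermonde vectors in $\KK^{y_i}$ with distinct nodes. Give $x_{k,i}$ of them to User $k$, using each vector once, and call their span $\sX_{k,i}$. By \eqref{P1}, $\dim\sX_{k,i}=x_{k,i}$. Put $\sX_k^\Fc=\bigoplus_{i\notin\Fc}\sX_{k,i}\subseteq\sY$ and $\sX_k=\sX_k^\emptyset$. Then
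\begin{equation}\label{eq:dimr}
\dim\sum_{k\in\Sc}\sX_k^\Fc=r_\Fc(\Sc).
\end{equation}

\subsubsection{Unmasked coordinates}
By \eqref{P2}, $\dim\sX_k^\Fc\ge b$ for all $\Fc\in\Ff$. Choose one map $\beta:\sY\to\KK^b$ that satisfies Lemma~\ref{lem:dil} for all the families $(\sX_k^\Fc)_{k\in[K]}$, $\Fc\in\Ff$. Put $\sC_k^\Fc=\sX_k^\Fc\cap\ker\beta$ and $\sC_k=\sC_k^\emptyset$. Then $\dim\sC_k^\Fc=x(k,\Fc^c)-b$. Since $\sC_k^\Fc$ is the kernel of $\pi_\Fc$ on $\sC_k$,
\begin{equation}\label{eq:proj}
\dim\pi_\Fc(\sC_k)=x(k,\Fc),\qquad\Fc\in\Ff.
\end{equation}

\subsubsection{Key coefficients}
Let $\sZ=\bigoplus_k\KK^{z_k}$. Given linear maps $\Lambda_k:\KK^{z_k}\to\sC_k$, define, for $v=(v_1,\dots,v_K)\in\sZ$,
\[
\Lambda v=\sum_k\Lambda_kv_k,\qquad \Pi_\Fc v=(\pi_\Fc\Lambda_kv_k)_{k\in[K]}.
\]
These will be the key components of $Y$ and $Q_\Fc$. We choose the $\Lambda_k$ so that, for all $\Fc\in\Ff$,
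\begin{equation}\label{eq:ranks}
\rank\Pi_\Fc=x([K],\Fc),\qquad \rank(\Pi_\Fc,\Lambda)\ge x([K],\Fc)+\Phi_\Fc.
\end{equation}
By \eqref{eq:proj}, $\rank\Pi_\Fc$ never exceeds $x([K],\Fc)$. Both requirements are thus lower bounds on ranks of matrices that are linear in $(\Lambda_k)_k$, and it suffices to meet them for one $\Fc$ at a time.

Fix $\Fc$. By \eqref{P2} and \eqref{eq:proj}, we can choose the first $x(k,\Fc)$ columns of $\Lambda_k$ so that their images under $\pi_\Fc$ are independent. We choose the remaining $d_k=z_k-x(k,\Fc)$ columns from $\sC_k^\Fc$ by Lemma~\ref{lem:rado}. Then $\Pi_\Fc$ has the required rank, and $\Lambda(\ker\Pi_\Fc)$ is the span of the remaining columns of all users. By \eqref{eq:dil} and \eqref{eq:dimr}, this span has dimension
\[
\min_{\Ac\subseteq[K]}\Big\{\sum_{k\notin\Ac}\big(z_k-x(k,\Fc)\big)+\dim\sum_{k\in\Ac}\sC_k^\Fc\Big\}\ge\Phi_\Fc.
\]
Since $\rank(\Pi_\Fc,\Lambda)=\rank\Pi_\Fc+\dim\Lambda(\ker\Pi_\Fc)$, this gives \eqref{eq:ranks} for $\Fc$. From now on, we fix maps $\Lambda_k$ that satisfy \eqref{eq:ranks} for all $\Fc\in\Ff$.

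\subsubsection{Decoder and input coefficients}
By \eqref{P1}, $\dim\sC_k\ge n-b$. By \eqref{eq:ranks} and \eqref{P3}, $\dim\Lambda(\ker\Pi_\Fc)\ge n-b$. Hence a generic linear map $\alpha:\sY\to\KK^{n-b}$ is onto on every $\sC_k$ and on every $\Lambda(\ker\Pi_\Fc)$, $\Fc\in\Ff$. Fix such a map, and let the decoder be
\[
\rho=(\alpha,\beta):\sY\to\KK^n.
\]
Since $\beta$ is onto on $\sX_k$ and $\alpha$ is onto on $\sX_k\cap\ker\beta$, the map $\rho$ is onto on $\sX_k$. Choose linear maps $E_k:\KK^n\to\sX_k$ such that $\rho E_k$ is the identity.

\subsubsection{Key generation}
Let $\sZ_0=\ker(\alpha\Lambda)$, a subspace of codimension at most $n-b$ in $\sZ$. Since $\beta\Lambda=0$, the map $\rho\Lambda$ vanishes on $\sZ_0$.

For $\Fc\in\Ff$, the map $\alpha\Lambda$ is onto on $\ker\Pi_\Fc$, so $\sZ_0+\ker\Pi_\Fc=\sZ$. Thus $\Pi_\Fc$ still has rank $x([K],\Fc)$ on $\sZ_0$. For $\Gc\in\Gf$, \eqref{eq:ranks} and \eqref{P4} show that the rank of $(\Pi_\Gc,\Lambda)$ on $\sZ_0$ is at least
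\[
x([K],\Gc)+\Phi_\Gc-(n-b)\ \ge\ x([K],\Gc)+y(\Gc^c)-n.
\]
By \eqref{P3} and \eqref{P4}, neither $x([K],\Fc)$ nor the last expression exceeds $s$. A generic linear map $\Gamma:\KK^s\to\sZ_0$ therefore satisfies
\begin{equation}\label{eq:final}
\rank(\Pi_\Fc\Gamma)=x([K],\Fc),\qquad \rank(\Pi_\Gc\Gamma,\Lambda\Gamma)\ge x([K],\Gc)+y(\Gc^c)-n
\end{equation}
for all $\Fc\in\Ff$ and $\Gc\in\Gf$.

\subsection{Recovery and Security}
The finitely many coefficients chosen above lie in a finite field $\FF_{q^\nu}$, and ranks are the same over this field as over $\KK$. Take $L=n\nu$ and identify $\FF_q^L$ with $\FF_{q^\nu}^n$ by an $\FF_q$-linear isomorphism. Let $Z_\Sigma$ be uniform on $\FF_{q^\nu}^s$, and set
\begin{equation}\label{eq:scheme}
(Z_1,\dots,Z_K)=\Gamma Z_\Sigma,\qquad X_{k,i}=\pi_i(E_kW_k+\Lambda_kZ_k),\qquad Y_i=\sum_kX_{k,i}.
\end{equation}
The vector $X_{k,i}$ lies in $\sX_{k,i}$ and is sent as its $x_{k,i}$ coordinates. In particular, nothing is sent when $i\notin\Bc_k$. All lengths are within the prescribed rates. The server recovers the sum because
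\[
\rho Y=\sum_k\rho E_kW_k+\rho\Lambda\Gamma Z_\Sigma=W_\Sigma.
\]
In the next two paragraphs, entropy is in $q^\nu$-ary units.

\emph{\textbf{Proof of Relay Security.}} The observation $Q_\Fc$ has $x([K],\Fc)$ symbols. By \eqref{eq:final}, $H(Q_\Fc|W)=\rank(\Pi_\Fc\Gamma)=x([K],\Fc)$. Hence $I(Q_\Fc;W)=0$.

\emph{\textbf{Proof of Server Security.}} Since $Q_\Gc$ determines $Y_\Gc$, we have $H(Q_\Gc,Y)\le x([K],\Gc)+y(\Gc^c)$. Since $Y$ determines $W_\Sigma$,
\begin{align*}
I(Q_\Gc,Y;W|W_\Sigma)&=H(Q_\Gc,Y)-n-H(Q_\Gc,Y|W)\\
&\le x([K],\Gc)+y(\Gc^c)-n-\rank(\Pi_\Gc\Gamma,\Lambda\Gamma)\le0,
\end{align*}
again by \eqref{eq:final}. This proves $\Pc\subseteq\Cc^*$.

\section{Converse: Lower Bounds on Communication and Key Rates}\label{sec:converse}
Fix any scheme that achieves $\mathbf R$. We read off the auxiliary numbers from the chain rule and from the total correlation of the keys:
\begin{equation}\label{eq:aux}
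\begin{gathered}
y_i=\frac{H(Y_i|Y_{[i-1]})}L,\qquad \tx_{k,i}=\frac{H(X_{k,i}|X_{[k-1],i})}L,\qquad x_{k,i}=\min\{\tx_{k,i},y_i\},\\
\tau=\frac{\sum_kH(Z_k)-H(Z)}L,\qquad b=\max\{0,1-\tau\}.
\end{gathered}
\end{equation}
For every $\Sc\subseteq[K]$, these definitions give
\begin{equation}\label{eq:basic}
\min\{y_i,\tx(\Sc,i)\}=\min\{y_i,x(\Sc,i)\},\qquad I(Z_\Sc;Z_{\Sc^c})\le\tau L.
\end{equation}
Write $O_\Sc=(W_{\Sc^c},Z_{\Sc^c})$ for the inputs and keys outside $\Sc$. We abbreviate the index set $[K]\setminus\{k\}$ by $-k$.

\subsection{The Partition Bound}
We first bound what a set of users can contribute to the observations.

\begin{lemma}\label{lem:cut}
For every nonempty $\Sc\subseteq[K]$ and every $\Fc\subseteq[M]$,
\begin{align}
H(Y|Q_\Fc,O_\Sc)&\le L\,r_\Fc(\Sc),\label{eq:cut1}\\
H(Q_\Fc,Y|W,Z_{\Sc^c})&\le L\big(\tx(\Sc,\Fc)+r_\Fc(\Sc)-1\big).\label{eq:cut2}
\end{align}
\end{lemma}
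\begin{IEEEproof}
Since $O_\Sc$ determines $X_{\Sc^c,i}$,
\begin{equation}\label{eq:Qcut}
H(Q_i|O_\Sc)\le H(X_{\Sc,i}|X_{\Sc^c,i})\le\sum_{k\in\Sc}H(X_{k,i}|X_{[k-1],i})=L\,\tx(\Sc,i).
\end{equation}
The term $H(Y_i|Y_{[i-1]},Q_\Fc,O_\Sc)$ is zero for $i\in\Fc$. For $i\notin\Fc$, it is at most $Ly_i$, and by \eqref{eq:Qcut} it is at most $L\,\tx(\Sc,i)$. Summing over $i$ and using \eqref{eq:basic} gives \eqref{eq:cut1}.

By \eqref{eq:Qcut} and \eqref{eq:cut1}, $H(Q_\Fc,Y|O_\Sc)\le L(\tx(\Sc,\Fc)+r_\Fc(\Sc))$. The sum $W_\Sigma$ is a function of $Y$ and also of $W$, and it is uniform given $O_\Sc$. Hence $I(Q_\Fc,Y;W|O_\Sc)\ge L$. Subtracting gives \eqref{eq:cut2}.
\end{IEEEproof}

The next lemma combines the contributions of the blocks of a partition.

\begin{lemma}\label{lem:part}
Let $A$ be a function of $(W,Z)$. For every partition $\Sc_0,\dots,\Sc_m$ as in \eqref{eq:Phi},
\[
H(A|W)\le\sum_{k\in\Sc_0}H(Z_k)+\sum_{t=1}^mH(A|W,Z_{\Sc_t^c})+(m-1)\tau L.
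\]
\end{lemma}
\begin{IEEEproof}
For $m=0$, the right side equals $H(Z)$, and the claim is clear. Let $m\ge1$. Write $Z^{<t}$ and $Z^{>t}$ for the keys of the sets before and after $\Sc_t$. Then
\[
H(A|W)=I(A;Z|W)=\sum_{t=0}^mI(A;Z_{\Sc_t}|W,Z^{<t}).
\]
The term $t=0$ is at most $\sum_{k\in\Sc_0}H(Z_k)$. For $t\ge1$, the independence of $W$ and $Z$ gives
\begin{align*}
I(A;Z_{\Sc_t}|W,Z^{<t})&\le I(A,Z^{>t};Z_{\Sc_t}|W,Z^{<t})\\
&=I(Z^{>t};Z_{\Sc_t}|Z^{<t})+H(A|W,Z_{\Sc_t^c}).
\end{align*}
The last mutual information is at most $I(Z_{\Sc_t^c};Z_{\Sc_t})\le\tau L$, and it is zero for $t=m$.
\end{IEEEproof}

\begin{lemma}\label{lem:master}
For every $\Fc\subseteq[M]$,
\begin{equation}\label{eq:master}
\frac{H(Q_\Fc,Y|W)}L\le\min\big\{\rs,\ \tx([K],\Fc)+\Phi_\Fc-(1-b)\big\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first bound holds because $(W,Z_\Sigma)$ determines all messages. For the second, take a partition that attains $\Phi_\Fc$. If $\tau\le1$, then $\tau=1-b$. If $\tau>1$, then $b=0$, and by \eqref{eq:merge} we may take $m\le1$. In both cases, $(m-1)\tau\le(m-1)(1-b)$. Lemma~\ref{lem:part} with $A=(Q_\Fc,Y)$ and \eqref{eq:cut2} now give
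\begin{align*}
\frac{H(Q_\Fc,Y|W)}L&\le\sum_{k\in\Sc_0}R_{Z,k}+\sum_{t=1}^m\big(\tx(\Sc_t,\Fc)+r_\Fc(\Sc_t)-1\big)+(m-1)(1-b)\\
&=\tx([K],\Fc)+\sum_{k\in\Sc_0}\big(R_{Z,k}-\tx(k,\Fc)\big)+\sum_{t=1}^m\big(r_\Fc(\Sc_t)-b\big)-(1-b).
\end{align*}
Since $\tx\ge x$, the two sums in the last line total at most $\Phi_\Fc$.
\end{IEEEproof}

\subsection{Consequences of the Security Constraints}
Security has not been used so far. It supplies the lower bounds that we compare with \eqref{eq:master}.

\begin{lemma}\label{lem:delta}
Suppose that $\delta\ge0$ satisfies, for all $k\in[K]$, $\Fc\in\Ff$ and $\Gc\in\Gf$,
\begin{equation}\label{eq:delta}
\begin{gathered}
H(X_{k,\Fc})\ge L\big(\tx(k,\Fc)-\delta\big),\qquad H(Q_\Fc)\ge L\big(\tx([K],\Fc)-\delta\big),\\
H(Q_\Gc,Y)\ge L\big(\tx([K],\Gc)+y(\Gc^c)-\delta\big).
\end{gathered}
\end{equation}
Then the numbers \eqref{eq:aux} satisfy each inequality in \eqref{P1}--\eqref{P4} up to an additive error of at most $\delta$.
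\end{lemma}
\begin{IEEEproof}
\emph{Proof of \eqref{P1}.} The upper bounds on $x_{k,i}$ and $y_i$ follow from \eqref{eq:aux}. Note that $r_\Fc(\{k\})=x(k,\Fc^c)$ and that $(Y,O_k)$ determines $W_k$. So \eqref{eq:cut1} gives
\begin{equation}\label{eq:single}
L\,x(k,\Fc^c)\ge H(W_k|Q_\Fc,O_k)=H(W_k|X_{k,\Fc},Z_{-k}).
\end{equation}
The equality holds because $O_k$ determines the messages of the other users, and $W_{-k}$ is independent of $(W_k,Z)$. Taking $\Fc=\emptyset$ yields $x(k,[M])\ge1$.

\emph{Proof of \eqref{P2}.} By \eqref{eq:rsec}, $H(X_{k,\Fc})=H(X_{k,\Fc}|W_k)\le H(Z_k)$. With \eqref{eq:delta}, this gives $x(k,\Fc)\le R_{Z,k}+\delta$. Again by \eqref{eq:rsec}, the right side of \eqref{eq:single} equals
\[
L-I(W_k;Z_{-k}|X_{k,\Fc})\ge L-I(W_k,Z_k;Z_{-k})=L-I(Z_k;Z_{-k})\ge L(1-\tau).
\]
Since also $x(k,\Fc^c)\ge0$, we get $x(k,\Fc^c)\ge b$.

\emph{Proof of \eqref{P3}.} By \eqref{eq:rsec} and \eqref{eq:delta},
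\[
H(Q_\Fc,Y|W)\ge H(Q_\Fc|W)=H(Q_\Fc)\ge L\big(\tx([K],\Fc)-\delta\big).
\]
Comparison with \eqref{eq:master} gives $x([K],\Fc)\le\rs+\delta$ and $\Phi_\Fc\ge1-b-\delta$.

\emph{Proof of \eqref{P4}.} By \eqref{eq:ssec}, $I(Q_\Gc,Y;W)=I(Q_\Gc,Y;W_\Sigma)\le L$. Hence, by \eqref{eq:delta},
\[
H(Q_\Gc,Y|W)\ge L\big(\tx([K],\Gc)+y(\Gc^c)-1-\delta\big).
\]
Comparison with \eqref{eq:master} gives $x([K],\Gc)+y(\Gc^c)-1\le\rs+\delta$ and $\Phi_\Gc\ge y(\Gc^c)-b-\delta$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:aux}, we have $H(X_{k,i})\ge L\tx_{k,i}$, $H(Q_i)=L\,\tx([K],i)$ and $H(Y)=L\,y([M])$. Without collusion, this is \eqref{eq:delta} with $\delta=0$. So every achievable vector lies in $\Pc$. Since $\Pc$ is closed, $\Cc^*\subseteq\Pc$. Section~\ref{sec:scheme} gives the reverse inclusion.

\subsection{Proof of Theorem~\ref{thm:coll}}
Only the converse remains. Put
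\[
\delta L=\sum_iH(Q_i)-H(X)=\sum_iI(Q_i;Q_{[i-1]}).
\]
If each $A_i$ is a function of $Q_i$, data processing gives $H(A_{[M]})\ge\sum_iH(A_i)-\delta L$. Taking each $A_i$ to be $X_{k,i}$, $Q_i$, $Y_i$ or a constant, as appropriate, proves \eqref{eq:delta} for this $\delta$.

Given $Z$, the messages $X_1,\dots,X_K$ are independent. Moreover, $H(X_k|Z)\ge H(X_k|Z,W_{-k})\ge L$, because $(X_k,Z,W_{-k})$ determines $Y$ and hence $W_k$. Therefore $H(X)\ge KL$ and
\[
\delta\le\sum_{k,i}R_{X,k,i}-K.
\]
Now take a vector in $\Cc^*$ with minimum upload and a sequence of achievable vectors converging to it. Along this sequence, $\delta\to0$, and $(x,y,b)$ is bounded. By Lemma~\ref{lem:delta} and continuity, any limit point of $(x,y,b)$ satisfies \eqref{P1}--\eqref{P4} for the limiting vector.

\section{Closed Forms for Homogeneous Networks}\label{sec:hom}
We prove Theorems~\ref{thm:hom} and~\ref{thm:full}. Throughout, the network is homogeneous, $K\ge2$, and there are $T$ colluding relays with $1\le T\le M-1$.

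\subsection{Lower Bounds}
Fix any scheme, with any upload rate, and define $x,y$ by \eqref{eq:aux}. By \eqref{eq:single}, $y(\Bc_k)\ge x(k,[M])\ge1$. Summing over $k$ gives $V\,y([M])\ge K$, that is, $H(Y)\ge LM/B$. Server security gives $L\rs\ge H(Y|W)\ge H(Y)-L$. For $|\Fc|=T$, relay security and \eqref{eq:cut1} with $\Sc=[K]$ give
\[
L=H(W_\Sigma|Q_\Fc)\le H(Y|Q_\Fc)\le L\,y(\Fc^c).
\]
Averaging over $\Fc$ gives $y([M])\ge M/(M-T)$. We have shown
\begin{equation}\label{eq:lb1}
R_Y\ge\max\Big\{\frac1B,\frac1{M-T}\Big\},\qquad \rs\ge\frac MB-1.
\end{equation}

\begin{lemma}\label{lem:e}
Let $\lambda=TK/M$. For every scheme, there is an $e\ge0$ such that
\begin{gather*}
R_X\ge1+e,\qquad R_Z\ge\min\{1,T/B\}(1+e),\\
\rs\ge\lambda(1+e),\qquad (K-1)R_Z\ge\lambda+(\lambda-1)e.
\end{gather*}
\end{lemma}
\begin{IEEEproof}
Let $e_k=H(X_k|W,Z_{-k})/L$, and let $e$ be the average of the $e_k$. Since $(X_k,O_k)$ determines $W_k$,
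\[
H(X_k|O_k)=I(X_k;W_k|O_k)+e_kL=(1+e_k)L.
\]
This gives $R_X\ge1+e$.

We use Han's inequality~\cite{han}: among $N$ random variables, the average entropy of a $t$-element subset is at least $t/N$ times the joint entropy, and the same holds under any common conditioning. For $\Fc\subseteq\Bc_k$ of size $\min\{T,B\}$, relay security gives $H(Z_k)\ge H(X_{k,\Fc}|W_k)=H(X_{k,\Fc})$. Averaging over $\Fc$ and $k$ proves the second bound.

For $|\Fc|=T$, relay security and the chain rule give
\[
H(X|W)\ge H(Q_\Fc|W)=H(Q_\Fc)\ge\sum_kH(X_{k,\Fc}|O_k).
\]
Averaging over all such $\Fc\subseteq[M]$ yields $H(X|W)\ge\lambda(1+e)L$. The third bound follows from $H(X|W)\le H(Z_\Sigma)$. Finally,
\[
H(X|W)\le H(Z_{-k})+H(X|W,Z_{-k})\le\big((K-1)R_Z+e_k\big)L.
\]
Averaging over $k$ gives $\lambda(1+e)\le(K-1)R_Z+e$, which is the fourth bound.
\end{IEEEproof}

If $K\ge M$, then $\lambda\ge1$, so \eqref{eq:lb1} and Lemma~\ref{lem:e} prove the converse of Theorem~\ref{thm:hom}. In the setting of Theorem~\ref{thm:full}, they give \eqref{eq:full} for some $e\ge0$. If $e>\frac1{M-1}$, then $R_Z\ge\frac{1+e}M\ge\frac1{M-1}$, so \eqref{eq:full} also holds with $e=\frac1{M-1}$. Both claimed regions are closed, so the converses extend to $\Rc^*$.

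\subsection{Achievability}
We exhibit solutions of \eqref{P1}--\eqref{P4} and apply Theorem~\ref{thm:coll}. We treat the corner of \eqref{eq:hom} together with the point $e=0$ of \eqref{eq:full}. In both settings, $K(M-T)\ge M$.

Multiply all quantities by $B$, so that the constant $1$ in \eqref{P1}--\eqref{P4} becomes $B$. Take $x_{k,i}=1$ on every link and $y_i=\eta:=\max\{1,B/(M-T)\}$, and let the communication rates equal these loads. Let all users have the same scaled key rate $z$, with $z$ and $b$ as follows:
\[
\begin{array}{lll}
\text{Case 1, }T\ge B:&z=B,&b=0;\\
\text{Case 2, }B=M:&z=TK/(K-1),&b=M-z;\\
\text{Case 3, }T<B<M:&z=T,&b=\max\{0,\,B-T(K-V)\}.
\end{array}
\]
In Cases 1 and 3 we have $K\ge M$, so $V\ge B\ge\eta$. In Case 2, $b\ge0$ follows from $K(M-T)\ge M$.

Condition \eqref{P1} is clear. Condition \eqref{P2} holds because $z\ge\min\{T,B\}$ and $b\le\max\{0,B-T\}$. The scaled source key rate must be at least $TV$ and at least $M\eta-B$. Since $T/(M-T)\le TK/M$, the larger of these is $B\max\{TK/M,M/B-1\}$, as desired. It remains to prove
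\begin{equation}\label{eq:goal}
\Phi_\Fc\ge B-b\quad\text{for }|\Fc|=T,\qquad\qquad\Phi_\emptyset\ge M\eta-b.
\end{equation}

For the set $\Fc$ in question, fix a minimizing partition, with $m\le1$ if $b=0$. All terms in \eqref{eq:Phi} are nonnegative by \eqref{P2}. For a block $\Sc$, write $\ell=|\Sc|$ and $d_i=|\Sc\cap\Uc_i|$, so that $r_\Fc(\Sc)=\sum_{i\notin\Fc}\min\{\eta,d_i\}$. If $d_i\ge\eta$ for all $i$, this block alone contributes $(M-|\Fc|)\eta-b$, which proves \eqref{eq:goal}. We may therefore assume that every block has $d_i<\eta$ for some $i$.

\emph{Case 1.} A user $k\in\Sc_0$ contributes $B-x(k,\Fc)=r_\Fc(\{k\})$. By subadditivity, $\Phi_\Fc\ge r_\Fc([K])=(M-|\Fc|)\eta$, which proves \eqref{eq:goal}.

\emph{Case 2.} Here $d_i=\ell<\eta$, so a block contributes $\ell(M-|\Fc|)-b\ge\ell(z-|\Fc|)$. A user in $\Sc_0$ contributes $z-|\Fc|$. Hence $\Phi_\Fc\ge K(z-|\Fc|)$. For $|\Fc|=T$, this bound equals $z=B-b$. For $\Fc=\emptyset$, it equals $KT+z\ge\frac{MT}{M-T}+z=M\eta-b$.

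\emph{Case 3.} Put $D=M-B\ge1$ and $D'=K-V=KD/M\ge D$. Since $B\le M-1\le T(M-T)$, we have $\eta\le T$. Each relay misses $D'$ users, so every block has $\ell-D'<\eta$. If $\eta=1$, this gives $\ell\le D'$. If $\eta>1$, then $T>D$ and $\eta=1+\frac{T-D}{M-T}\le1+T-D$. In that case $\ell\le T-D+D'$, and so
\begin{equation}\label{eq:ell}
\ell D\le(T-D)D'+DD'=TD'.
\end{equation}
In both situations, $\ell\le TD'$.

First let $|\Fc|=T$. Put $f_k=T-x(k,\Fc)=|\Fc\setminus\Bc_k|$, which is the contribution of User $k$ if $k\in\Sc_0$. Then $f_k\le T$, $f([K])=TD'$ and $x(k,\Fc^c)=B-T+f_k$. We claim that every block satisfies
\begin{equation}\label{eq:claim}
r_\Fc(\Sc)\ge B-TD'+f(\Sc).
\end{equation}
\begin{itemize}
\item If $\eta=1$, any $k\in\Sc$ gives $r_\Fc(\Sc)\ge B-T+f_k\ge B-\ell T+f(\Sc)$, and $\ell\le D'$.
\item If $\eta>1$ and $\ell\le\eta$, then $r_\Fc(\Sc)=\ell(B-T)+f(\Sc)\ge B-T+f(\Sc)$.
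\item If $\ell>\eta>1$, then $\min\{\eta,d_i\}\ge\eta-(\ell-d_i)$. Summing over $i\notin\Fc$ gives $r_\Fc(\Sc)\ge B-\ell D+f(\Sc)$, and \eqref{eq:ell} applies.
\end{itemize}
This proves \eqref{eq:claim}. If $b>0$, each block therefore contributes at least $f(\Sc)$, so $\Phi_\Fc\ge TD'=B-b$. If $b=0$ and $m=0$, then $\Phi_\Fc=TD'\ge B$. If $b=0$ and $m=1$, then $\Phi_\Fc\ge f(\Sc_0)+B-TD'+f(\Sc_1)=B$.

Now let $\Fc=\emptyset$. A user in $\Sc_0$ contributes $T\ge\eta\ge\eta M/K$. It suffices to show that each block contributes at least $\ell\eta M/K$. Note that $\sum_id_i=\ell B$. If $b=0$, then $\min\{\eta,d_i\}\ge\eta d_i/V$ gives $r_\emptyset(\Sc)\ge\ell\eta B/V=\ell\eta M/K$. If $b>0$, then $d_i\le\ell$ gives $r_\emptyset(\Sc)\ge\min\{\ell,\eta\}B$. Since both $\ell$ and $\eta$ lie in $[1,TD']$,
\[
r_\emptyset(\Sc)-b\ge\min\{\ell,\eta\}(B-b)=\min\{\ell,\eta\}\,TD'\ge\ell\eta.
\]
This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:hom}.

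For Theorem~\ref{thm:full}, Case 2 gives the point $e=0$. For $e=\frac1{M-1}$, return to unscaled quantities and take $x_{k,i}=y_i=R_{Z,k}=\frac1{M-1}$, $\rs=\frac K{M-1}$ and $b=1$. Conditions \eqref{P1} and \eqref{P2} and the source key bounds are immediate. Every term of $\Phi_{\{i\}}$ is $0$, and every term of $\Phi_\emptyset$ is $\frac1{M-1}=y([M])-b$, so \eqref{P3} and \eqref{P4} hold. This endpoint is ramp secret sharing with independent keys~\cite{ramp}, as used in~\cite{lu}. The intermediate values of $e$ follow from the convexity of $\Pc$.

\section{Discussion: Collusion Above the Minimum Upload Rate}\label{sec:discussion}
One might expect $\Cc^*=\Pc$ for all collusion patterns and all rates. This is false. A user with spare upload can send the same symbol to two colluding relays, and $\Pc$ charges the keys twice for that symbol.

\begin{proposition}\label{prop:counter}
Let $q=7$, $\Bc_1=\{1,2,3\}$, $\Bc_2=\{4,5,6\}$ and $\Bc_3=\{2,3,5,6\}$. Let $\Gf=\{\emptyset\}$, and let $\Ff$ consist of $\emptyset$, $\{1,4,6\}$, $\{1,3,4\}$ and $\{1,2,5\}$. The vector with all link and relay rates $1/3$, all individual key rates $2/3$ and $\rs=4/3$ is achievable, but it is not in $\Pc$.
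\end{proposition}
\begin{IEEEproof}
Suppose that the vector is in $\Pc$. By \eqref{P1}, $x_{k,i}=y_i=1/3$ on all links of Users 1 and 2. Condition \eqref{P3} with $\Fc=\{1,4,6\}$, $\Sc_0=\{2\}$ and $\Sc_1=\{1,3\}$ gives $2/3+x_{3,5}\ge1$. With $\Fc=\{1,3,4\}$, $\Sc_0=\{1\}$ and $\Sc_1=\{2,3\}$, it gives $2/3+x_{3,2}\ge1$. Then $x([3],\{1,2,5\})\ge5/3>\rs$, contradicting \eqref{P3}.

For achievability, let $L=3$ and $g_i=(1,i,i^2)\in\FF_7^3$. Let $\sH$ be the plane of vectors with first coordinate zero. Let $Z_1,Z_2$ be independent and uniform on $\sH$, and let $Z_3=-Z_1-Z_2$. Users 1, 2 and 3 expand $W_k+Z_k$ in the bases
\[
(g_1,g_2,g_3),\qquad(g_4,g_5,g_6),\qquad(g_2+g_5,\,g_3,\,g_6),
\]
respectively. The last triple is a basis because the linear form $g_i\mapsto(i-3)(i-6)$ vanishes on $g_3$ and $g_6$ and equals $2$ on $g_2+g_5$. The coefficient of $g_i$ is sent to Relay $i$, and the coefficient of $g_2+g_5$ is sent to both Relay 2 and Relay 5. The relays forward sums, so $\sum_iY_ig_i=W_\Sigma$.

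Each coalition observes $W_k+Z_k$ modulo the following subspaces:
\[
\begin{array}{c|ccc}
\Fc&k=1&k=2&k=3\\\hline
\{1,4,6\}&\langle g_2,g_3\rangle&\langle g_5\rangle&\langle g_2+g_5,g_3\rangle\\
\{1,3,4\}&\langle g_2\rangle&\langle g_5,g_6\rangle&\langle g_2+g_5,g_6\rangle\\
\{1,2,5\}&\langle g_3\rangle&\langle g_4,g_6\rangle&\langle g_3,g_6\rangle
\end{array}
\]
In each row, the line meets $\sH$ only in zero. The two planes are distinct and share a vector outside $\sH$, so they meet $\sH$ in distinct lines. Hence the only key triple that lies in the three subspaces is zero. The four-dimensional key space thus maps bijectively onto the four-dimensional observation space, which proves \eqref{eq:rsec}.

The key triples with $Z_3=0$ produce a two-dimensional space of key components of $Y$. On this space, $Y_1+Y_2+Y_3$ equals the first coordinate of $Z_1$, which is $0$. A triple with $Z_3=g_3-g_6$ gives it the value $1$. So $H(Y|W)\ge3$, and $I(Y;W|W_\Sigma)\le6-3-3=0$.
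\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
We determined the optimal rate region of HSA without collusion for every association pattern. Achievability and the converse meet in the partition function $\Phi_\Fc$, which counts the independent masks available to a linear scheme and also bounds the entropy available to any scheme. The closed forms extend the cyclic result of~\cite{cyclic} to $B=K$, to all homogeneous networks with $K\ge M$, and to colluding relays.

Two problems are not settled here. The first is relay collusion in general networks above the minimum upload rate, where Proposition~\ref{prop:counter} shows that a different description is needed. The second is collusion that involves users.

\appendix[Proof of Lemma~\ref{lem:dil}]
For a nonempty $\Ac\subseteq[K]$ and a linear map $\gamma:\sY\to\KK^b$, define
\[
\sN=\Big\{v\in\bigoplus_{k\in\Ac}\sX_k:\ \sum_kv_k=0\Big\},\qquad \Psi_\gamma:\sN\to(\KK^b)^\Ac,\quad v\mapsto(\gamma v_k)_{k\in\Ac}.
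\]
The map $\Psi_\gamma$ is linear in $\gamma$. So a generic $\beta$ is onto on each $\sX_k$ and, for every $\Ac$, maximizes $\rank\Psi_\gamma$ over all $\gamma$. Fix such a $\beta$ and put $\sC_k=\sX_k\cap\ker\beta$. Then $\ker\Psi_\beta$ consists of the zero-sum tuples in $\bigoplus_{k\in\Ac}\sC_k$.

We use induction on $|\Ac|$. Say that $\Ac$ \emph{splits} if it is a disjoint union of nonempty sets $\Ac_1,\Ac_2$ such that $\sum_{k\in\Ac_1}\sC_k$ and $\sum_{k\in\Ac_2}\sC_k$ meet only in zero. If $\Ac$ splits, the partitions of $\Ac_1$ and $\Ac_2$ together give \eqref{eq:dil}. Assume now that $\Ac$ does not split, which includes the case $|\Ac|=1$. We prove \eqref{eq:dil} with $m=1$.

\emph{Step 1: The vectors $(\phi(v_k))_{k\in\Ac}$, where $\phi$ is a linear form on $\sY$ and $v\in\ker\Psi_\beta$, span the zero-sum hyperplane of $\KK^\Ac$.}
They lie in this hyperplane, so it suffices to show that any $c\in\KK^\Ac$ orthogonal to all of them is constant. Such a $c$ satisfies $\sum_kc_kv_k=0$ for all $v\in\ker\Psi_\beta$. Thus $\ker\Psi_\beta$ is invariant under $v\mapsto(c_kv_k)_k$, and hence under $v\mapsto(p(c_k)v_k)_k$ for every polynomial $p$. If $c$ is not constant, choose $p$ equal to $1$ at one value of $c$ and $0$ at the others. We obtain a nonempty proper subset $\Ac_1$ with $\sum_{k\in\Ac_1}v_k=0$ for all $v\in\ker\Psi_\beta$. This means that $\Ac$ splits, a contradiction.

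\emph{Step 2: For all $\gamma$ and all $v\in\ker\Psi_\beta$, the vector $\Psi_\gamma v$ lies in the image of $\Psi_\beta$.}
This is the maximal rank argument of Flanders~\cite{flanders}. Let $\Psi_\beta u_1,\dots,\Psi_\beta u_d$ be a basis of the image, and suppose that $\Psi_\gamma v$ is outside the image. The vectors
\[
\Psi_{\beta+t\gamma}u_1,\ \dots,\ \Psi_{\beta+t\gamma}u_d,\ \Psi_\gamma v
\]
are independent at $t=0$, hence also at some $t\ne0$. Since $\Psi_\gamma v=t^{-1}\Psi_{\beta+t\gamma}v$, the map $\Psi_{\beta+t\gamma}$ has rank above $d$, a contradiction.

\emph{Step 3: Dimension count.}
Apply Step 2 to the maps $\gamma(\cdot)=\phi(\cdot)w$ with $w\in\KK^b$. By Step 1, the image of $\Psi_\beta$ contains all zero-sum tuples in $(\KK^b)^\Ac$, and by definition it contains no others. So $\rank\Psi_\beta=b(|\Ac|-1)$. Using $\dim\sN=\sum_{k\in\Ac}\dim\sX_k-\dim\sum_{k\in\Ac}\sX_k$, we obtain
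\begin{align*}
\dim\sum_{k\in\Ac}\sC_k&=\sum_{k\in\Ac}\dim\sC_k-\dim\ker\Psi_\beta\\
&=\sum_{k\in\Ac}(\dim\sX_k-b)-\dim\sN+b(|\Ac|-1)=\dim\sum_{k\in\Ac}\sX_k-b.
\end{align*}
This proves Lemma~\ref{lem:dil}.

\begin{thebibliography}{99}
\bibitem{mcmahan} B.~McMahan, E.~Moore, D.~Ramage, S.~Hampson, and B.~Ag\"uera y Arcas, ``Communication-efficient learning of deep networks from decentralized data,'' in \emph{Proc. AISTATS}, 2017.
\bibitem{geiping} J.~Geiping, H.~Bauermeister, H.~Dr\"oge, and M.~Moeller, ``Inverting gradients: How easy is it to break privacy in federated learning?'' in \emph{Proc. NeurIPS}, 2020.
\bibitem{bonawitz} K.~Bonawitz \emph{et al.}, ``Practical secure aggregation for privacy-preserving machine learning,'' in \emph{Proc. ACM CCS}, 2017.
\bibitem{zhaosun1} Y.~Zhao and H.~Sun, ``Information theoretic secure aggregation with user dropouts,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
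\bibitem{zhaosun2} Y.~Zhao and H.~Sun, ``Secure summation: Capacity region, groupwise key, and feasibility,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
\bibitem{tree} X.~Zhang, K.~Wan, H.~Sun, S.~Wang, M.~Ji, and G.~Caire, ``Optimal communication and key rate region for hierarchical secure aggregation with user collusion,'' arXiv:2410.14035, 2024.
\bibitem{cyclic} X.~Zhang, Z.~Li, K.~Wan, H.~Sun, M.~Ji, and G.~Caire, ``Fundamental limits of hierarchical secure aggregation with cyclic user association,'' arXiv:2503.04564, 2025.
\bibitem{xu} M.~Xu, X.~Han, K.~Wan, and G.~Ge, ``On hierarchical secure aggregation against relay and user collusion,'' arXiv:2511.20117, 2025.
\bibitem{hetero} Z.~Li, X.~Zhang, J.~Lv, J.~Fan, H.~Chen, and G.~Caire, ``Hierarchical secure aggregation with heterogeneous security constraints and arbitrary user collusion,'' arXiv:2507.14768, 2025.
\bibitem{dropout} Z.~Li, Y.~Zhao, X.~Zhang, and G.~Caire, ``On the fundamental limits of hierarchical secure aggregation with dropout and collusion resilience,'' arXiv:2603.19705, 2026.
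\bibitem{groupwise} M.~Lu, Z.~Li, H.~Chen, and M.~Xie, ``On the capacity of hierarchical secure aggregation with groupwise keys,'' arXiv:2604.26344, 2026.
\bibitem{assignment} Z.~Zhang, C.~Sun, K.~Wan, and X.~Zhang, ``Hierarchical secure distributed linearly separable computation with arbitrary heterogeneous data assignment,'' arXiv:2609.33092, 2026.
\bibitem{egger} M.~Egger, C.~Hofmeister, A.~Wachter-Zeh, and R.~Bitar, ``Private aggregation in hierarchical wireless federated learning with partial and full collusion,'' arXiv:2306.14088, 2023.
\bibitem{lu} Q.~Lu, J.~Cheng, W.~Kang, and N.~Liu, ``Capacity of hierarchical secure coded gradient aggregation with straggling communication links,'' arXiv:2412.11496, 2024.
\bibitem{hu} L.~Hu and S.~Ulukus, ``On the capacity region of individual key rates in vector linear secure aggregation,'' arXiv:2601.03241, 2026.
\bibitem{rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.
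\bibitem{perfect} H.~Perfect, ``Independence spaces and combinatorial problems,'' \emph{Proc. London Math. Soc.}, vol.~19, 1969.
\bibitem{lovasz} L.~Lov\'asz, ``Flats in matroids and geometric graphs,'' in \emph{Combinatorial Surveys (Proc. Sixth British Combinatorial Conf.)}, Academic Press, 1977.
\bibitem{raz} O.~E. Raz and A.~Wigderson, ``Subspace arrangements, graph rigidity and derandomization through submodular optimization,'' arXiv:1901.09423, 2019.
\bibitem{tanigawa} S.~Tanigawa, ``Generic rigidity matroids with Dilworth truncations,'' \emph{SIAM J. Discrete Math.}, vol.~26, 2012.
\bibitem{csiszar} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{han} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Information and Control}, vol.~36, 1978.
\bibitem{ramp} G.~R. Blakley and C.~Meadows, ``Security of ramp schemes,'' in \emph{Proc. CRYPTO}, 1984.
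\bibitem{flanders} H.~Flanders, ``On spaces of linear transformations with bounded rank,'' \emph{J. London Math. Soc.}, vol.~37, 1962.
\end{thebibliography}

\end{document}
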